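\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}

\title[Kashaev's representation from the quantum plane]
{A short derivation of Kashaev's representation from the quantum plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frenkel and Kim showed that associativity and duality for the canonical representation of the modular double of the quantum plane produce Kashaev's operators of quantum Teichm\"uller theory. We give a short proof of this theorem, with the original intertwiners, the exact constants, and the whole one-parameter family of central extensions. In momentum variables the intertwiners are matrix coefficients of the Heisenberg group against a single functional. Kashaev's operator of order three, suitably twisted, fixes this functional, so the duality operator is found by commuting exponentials. The mutation operator and the pentagon identity come from a Pythagorean identity of norms and one limit. No operator identity or integral evaluation for the quantum dilogarithm is assumed.
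\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Teichm\"uller space of a punctured surface was quantized by Kashaev \cite{K98} and by Chekhov and Fock \cite{CF}. In Kashaev's version, changes of triangulation act through two unitary operators, $A$ on $L^2(\R)$ and $T$ on $L^2(\R^2)$. They obey
\begin{equation}\label{eq:rel}
\begin{aligned}
A^3&=1, & T_{23}T_{12}&=T_{12}T_{13}T_{23},\\
A_2T_{21}A_1&=A_1T_{12}A_2, &\qquad T_{12}A_1T_{21}&=zA_1A_2P_{12},
\end{aligned}
\end{equation}
where subscripts label tensor factors, $P_{12}$ is the flip and $z$ is a scalar. Together with the rules for permuting labels, these relations define a central extension $\widehat G_I$ of the Kashaev group.

Frenkel and Kim \cite{FK} found the source of these operators in representation theory. The modular double of the quantum plane has a canonical representation $\cH$, and $\cH\otimes\cH\cong M\otimes\cH$ with a multiplicity space $M$. Rebracketing $\cH^{\otimes3}$ gives an operator $\bT$ on $M\otimes M$, and identifying $\cH$ with its two duals gives an operator $\bA$ on $M$. The latter belongs to a family $\bA^{(m)}$, $m\in\R$, with $\bA=\bA^{(1)}$. Their main theorem says that $(\bT,\bA^{(m)})$ satisfies \eqref{eq:rel}, and that one explicit unitary carries this pair to $(T,A^{(m)})$, where $A^{(m)}$ is the corresponding twist of $A=A^{(0)}$. We restate it as Theorem \ref{thm:main}.

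The proof in \cite{FK} takes as input Ruijsenaars' unitarity theorem \cite{R05}, the tau-binomial integral \cite{V}, its delta-function limit, and the Fourier transform of the quantum dilogarithm. It finds $\bT$ and $\bA$ from two fivefold distributional integrals, and compares them with Kashaev's operators by further integrations. For $\bT$ a shorter route is known: a solution of the pentagon equation is its own Clebsch--Gordan operator and its own $6j$-symbol \cite{BS,K95}. Operator methods of this kind are applied to the quantum plane and related algebras in \cite{Ip,NT,Kim1,Kim2}. That route starts from the pentagon identity for the quantum dilogarithm, a theorem in its own right \cite{Wo,FKV,Go}, and it leaves $\bA$ to be computed.

Our proof needs only two facts about the quantum dilogarithm $\Psi$ beyond its elementary properties, and Section \ref{sec:dilog} proves each in a paragraph or two. The first is an identity of norms that expresses $|\Psi(x-ib/2)|^2=1+e^{2\pi bx}$. It gives the intertwining property and, after a limit in which $\Psi$ disappears, the pentagon identity. The second is the Fourier transform of $1/\Psi$, which we read as the invariance
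\[
\lambda\circ A^{(1)}=\lambda
\]
of a certain functional $\lambda$. The key observation is that the intertwiners $\cH\to\cH\otimes\cH$ of \cite{FK} become, in momentum variables,
\begin{equation}\label{eq:key}
g(\xi)\longmapsto
\lambda\big(e^{2\pi i\xi_2x}e^{2\pi i\xi_1p}\psi\big)\,g(\xi_1+\xi_2),
\qquad \psi\in M .
\end{equation}
Moving $A^{(1)}$ through the two exponentials rotates the three momenta $\xi_1,\xi_2,-\xi_1-\xi_2$, and this computes $\bA$. No integral in the paper contains more than one quantum dilogarithm. All relations involving $\bT$ are obtained as equalities of closed operators.

Several ingredients are borrowed. That conjugation by $\Psi$ produces a sum of two exponentials is classical \cite{Wo}, and reading such sums as sums of quadratic forms is due to De Commer, Schrader, Shapiro and Voigt \cite{DSSV}. Determining an operator by a scaling limit is a device we recall from Woronowicz's work on quantum exponential functions \cite{Wo}. The Fourier formula and its proof by difference equations are standard \cite{FKV,R05,V}, and its meaning as a symmetry of order three is familiar from three-dimensional state integrals \cite{AK,DGG}. The relations \eqref{eq:rel} for $(T,A)$ are Kashaev's \cite{K98,K01}; we reprove them so that nothing is hidden in a citation. What we add is the computation of $\bA$ from \eqref{eq:key}, and the reduction of the entire theorem to the two lemmas.

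\section{Quantum dilogarithm}\label{sec:dilog}

\subsection{Notation and elementary properties}

Let $b>0$ with $b^2\notin\mathbb Q$. The letter $c$ always stands for either $b$ or $b^{-1}$. Put
\[
a=\tfrac12(b+b^{-1}),\quad \chi=\tfrac{\pi}{24}(b^2+b^{-2}),\quad
\zeta=e^{-\pi ia^2/3}=e^{-2i\chi-\pi i/6},\quad \kappa=\zeta e^{-\pi i/12}.
\]
On $L^2(\R,dx)$ let $p=\frac1{2\pi i}\frac d{dx}$, so that $e^{2\pi isp}f(x)=f(x+s)$. We write $\cF f(y)=\int e^{2\pi ixy}f(x)\,dx$ and $\widehat f=\cF^{-1}f$. The brackets $\langle f,g\rangle=\int fg$ are bilinear. The notation $V:B\mapsto B'$ means $VBV^{-1}=B'$; thus
\[
\cF:\ x\mapsto p,\ p\mapsto-x;\qquad
e^{\pi ix^2}:\ p\mapsto p-x;\qquad
e^{2\pi ip_1x_2}:\ x_1\mapsto x_1+x_2,\ p_2\mapsto p_2-p_1 .
\]
Let $\cW$ be the span of the functions $x^ne^{-\alpha x^2+\beta x}$ with $\Re\alpha>0$, $\beta\in\mathbb C$. It is stable under $\cF$, under $e^{\pm\pi ix^2}$, and under exponentials of complex linear combinations of $x$ and $p$. It is a core for the exponential of any real combination. Tensor powers of $\cW$ are algebraic. We shall use
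\begin{align}
\cF(e^{\pi i\tau x^2})&=(-i\tau)^{-1/2}e^{-\pi ix^2/\tau}
&&(\Im\tau\ge0,\ \tau\ne0),\label{eq:gauss}\\
e^{2\pi is(p-x)}&=e^{-\pi is^2}e^{-2\pi isx}e^{2\pi isp}
&&(\text{on }\cW,\ s\in\mathbb C).\label{eq:weyl}
\end{align}

The quantum dilogarithm is $\Psi(z)=G(-z)e^{\pi iz^2/2+i\chi}$, where
\[
G(z)=\exp\Big(i\int_0^\infty\Big(\frac{\sin 2yz}{2\sinh(by)\sinh(y/b)}-\frac zy\Big)\frac{dy}y\Big),
\qquad|\Im z|<a .
\]
Put $\varphi=1/\Psi$. We quote only the following basic properties (\cite{R97}, \cite[Appendix A]{R05}).
\begin{enumerate}
\item[(P1)] $\Psi$ is meromorphic on $\mathbb C$. Its zeros lie in $-i[a,\infty)$ and its poles in $i[a,\infty)$.
\item[(P2)] $\Psi(z-ic/2)=(1+e^{2\pi cz})\Psi(z+ic/2)$.
\item[(P3)] $\overline{\Psi(z)}=\varphi(\bar z)$ and $\Psi(z)\Psi(-z)=e^{\pi iz^2+2i\chi}$.
\item[(P4)] $\Psi(z)\to1$ as $\Re z\to-\infty$, and hence $|\Psi(z)e^{-\pi iz^2}|\to1$ as $\Re z\to+\infty$, uniformly in horizontal strips.
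\item[(P5)] $G$ has a simple pole with residue $i/2\pi$ at $-ia$; that is, $2\pi\epsilon\,\varphi(i\epsilon-ia)\to\kappa^{-1}$ as $\epsilon\to0$.
\end{enumerate}

\subsection{A Pythagorean identity}

For a self-adjoint operator $\ell$ put $N_\ell(f)=\|e^{\pi c\ell}f\|^2$, with value $\infty$ when $f$ is outside the domain. This is the quadratic form of $e^{2\pi c\ell}$, and it determines $\ell$.

\begin{lemma}\label{lem:pyth}
For every $f\in L^2(\R)$ one has $N_p(\Psi(x)f)=N_p(f)+N_{p+x}(f)$.
\end{lemma}

\begin{proof}
Let $\gamma(z)=e^{\pi iz^2}$, so that $N_{p+x}(f)=N_p(\gamma f)$. By the Paley--Wiener theorem, $N_p(f)$ is finite exactly when $f$ is the upper boundary value of a holomorphic function on the strip $-c/2<\Im z<0$ with bounded $L^2$ norms on horizontal lines. In that case $N_p(f)=\int|f(x-ic/2)|^2dx$. The boundary value determines such an extension, and also its product with $\gamma$ or $\Psi$, as one sees after multiplying by $e^{-z^2}$.

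Since $c/2<a$, the function $\Psi$ has no zero or pole in the closed strip. There $|\gamma|\le1$ for $\Re z\le0$ and $|\gamma|\ge1$ for $\Re z\ge0$. By (P4), the ratio $|\Psi|^2/(1+|\gamma|^2)$ therefore lies between two positive constants. So the two sides of the lemma are finite for the same $f$. On the lower edge the ratio equals $1$, because (P3) and (P2) give
\[
|\Psi(x-ic/2)|^2=\frac{\Psi(x-ic/2)}{\Psi(x+ic/2)}=1+e^{2\pi cx}=1+|\gamma(x-ic/2)|^2 .\qedhere
\]
\end{proof}

\subsection{The functional $\lambda$}

As in \cite{FK}, let $S_L(u)=\varphi(u-ia)$ and $S_R(u)=\Psi(ia-u)$. Both are holomorphic for $\Im u>0$ and have modulus one on $\R+ia$. For $g\in\cW$ define
\begin{equation}\label{eq:lambda}
\lambda(g)=\int_{\R+ia}S_L(u)g(u)\,du=\int_\R\varphi(x)g(x+ia)\,dx .
\end{equation}

\begin{lemma}\label{lem:fourier}
For $g\in\cW$ one has $\int_\R\varphi(z)\widehat g(z)\,dz=\kappa\,\lambda(e^{\pi ix^2}g)$.
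\end{lemma}

\begin{proof}
Let $\Gamma$ run along the real axis from $-\infty$ to $1$, then down to $1-iL$, then horizontally to $+\infty-iL$. By (P4), the integral $I(u)=\int_\Gamma\varphi(z)e^{-2\pi iuz}dz$ converges absolutely for $0<\Im u<L$ and does not depend on $L$. Thus $I$ is holomorphic in the upper half-plane. Integrate $\varphi(z+ic/2)=(1+e^{2\pi cz})\varphi(z-ic/2)$ against $e^{-2\pi iuz}$, with $L$ large. Shifting $\Gamma$ by $\pm ic/2$ crosses no pole, so
\[
e^{-\pi cu}I(u)=e^{\pi cu}I(u)+e^{\pi c(u+ic)}I(u+ic).
\]
By (P2), $S_L(u+ic)=(1-e^{2\pi cu})S_L(u)$, so $e^{\pi iu^2}S_L(u)$ satisfies the same two equations. The quotient of the two functions is meromorphic with incommensurable periods $ib$ and $i/b$, hence constant. Since $\varphi(-\infty)=1$, we have $2\pi\epsilon I(i\epsilon)\to1$ as $\epsilon\downarrow0$. By (P5), $I(u)=\kappa e^{\pi iu^2}S_L(u)$.

Now integrate against $g$ over $\R+ia$. The theorems of Fubini and Cauchy turn the left side into $\int_\Gamma\varphi\,\widehat g=\int_\R\varphi\,\widehat g$.
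\end{proof}

\section{The quantum plane and its intertwining operators}

This section recalls the definitions of \cite[\S\S3--5]{FK} and states the theorem.

\subsection{Tensor square and tensor cube}

The algebra $\cB$ is generated by two commuting pairs $(X_c,Y_c)$, $c=b^{\pm1}$, with
\[
X_cY_c=e^{2\pi ic^2}Y_cX_c,\qquad
\Delta X_c=X_c\otimes X_c,\qquad \Delta Y_c=Y_c\otimes X_c+1\otimes Y_c .
\]
It acts on $\cH=L^2(\R)$ by $X_c=e^{-2\pi cp}$, $Y_c=e^{2\pi cx}$, and trivially on $M=L^2(\R)$. Through $\Delta$ it acts on $\cW\otimes\cW$. This action of the generators extends to positive self-adjoint operators on $\cH\otimes\cH$: we take $\Delta X_c=e^{-2\pi c(p_1+p_2)}$, and for $\Delta Y_c$ the operator with quadratic form $N_{x_1-p_2}+N_{x_2}$.

For $f,g\in\cW\otimes\cW$ define
\begin{align}
(Ff)(\alpha,x)&=\iint e^{2\pi i(\alpha+x_2-x_1)(x-x_1)}S_R(x-x_2)f(x_1,x_2)\,dx_2\,dx_1,\label{eq:F}\\
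(Hg)(x_1,x_2)&=\iint e^{-2\pi i(\alpha+x_2-x_1)(x-x_1)}S_L(x_2-x)g(\alpha,x)\,d\alpha\,dx.\label{eq:H}
\end{align}
The contours of $x_2$ in \eqref{eq:F} and of $x$ in \eqref{eq:H} pass below the pole on the real line. We may move them to $\R-ia$, which shows that $Ff$ and $Hg$ grow at most exponentially.

Once $F:\cH\otimes\cH\to M\otimes\cH$ is known to be unitary with inverse $H$, the two bracketings of $\cH^{\otimes3}$ are mapped to $M\otimes M\otimes\cH$ by $P_{12}F_{23}F_{12}$ and by $F_{23}P_{12}F_{23}=P_{12}F_{13}F_{23}$. The associativity operator is thus
\begin{equation}\label{eq:assoc}
P_{12}\,(H_{23}H_{13})^{-1}(H_{12}H_{23})\,P_{12}.
\end{equation}

\subsection{Dual representations}

The two duals $\cH'$ and ${}'\cH$ are copies of $L^2(\R)$ on which $X_c$ acts as before, while $Y_c$ acts as $-X_cY_c$ and $-Y_cX_c$ respectively. They are identified with $\cH$ by the bijections of $\cW$
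\begin{equation}\label{eq:C}
C_\pm f(y)=\int e^{\pi i(x-y)^2\pm2\pi a(x-y)}f(x)\,dx,
\qquad\text{that is,}\qquad
C_\pm=e^{\pi i/4}e^{-\pi i(p\mp ia)^2},
\end{equation}
called $C'$ and ${}'C$ in \cite{FK}. Indeed $C_\pm$ commutes with $X_c$ and conjugates $Y_c$ to $e^{2\pi c(x-p\pm ia)}$, which by \eqref{eq:weyl} is $-X_cY_c$ or $-Y_cX_c$.

A vector $\phi\in M$ gives the intertwiner $f\mapsto H(\phi\otimes f)$. Its kernel is a generalized vector of $\cH\otimes\cH\otimes\cH'$, namely the trilinear form
\[
\omega_\phi(f_1,f_2,f_3)=\langle H(\phi\otimes f_3),f_1\otimes f_2\rangle,\qquad f_j\in\cW .
\]
The kernel of $\bA\phi$ is by definition obtained by applying $C_-\otimes1\otimes C_+^{-1}$ and moving the first factor to the end \cite[\S4.3]{FK}. As $C_+$ and $C_-$ are transposes of each other, this says
\begin{equation}\label{eq:defA}
\omega_{\bA\phi}(f_2,f_3,f_1)=\omega_\phi(C_+f_1,\,f_2,\,C_-^{-1}f_3)
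\qquad\text{for all }f_j\in\cW .
\end{equation}
For $m\in\R$ one puts $\bA^{(m)}=\zeta^{m^2-1}\bA e^{2\pi a(m-1)p}$.

\subsection{The theorem}

Kashaev's operators, which carry tildes in \cite{FK}, are
\[
T=T_{12}=e^{2\pi ip_1x_2}\varphi(w),\quad w=x_1+p_2-x_2,
\qquad A=e^{-\pi i/12}e^{\pi ix^2}\cF .
\]
Put $A^{(m)}=\zeta^{m^2}Ae^{-2\pi amp}$. Finally, let $Uf(y)=\frac1{\sqrt2}\int e^{-\pi i(x+y)^2/2}f(x)\,dx$. By \eqref{eq:gauss},
\begin{equation}\label{eq:U}
U=e^{-\pi i/4}\cF e^{2\pi ix^2}\cF .
\end{equation}
So $U$ is unitary, $U\cW=\cW$, and $U:p\mapsto-p$.

\begin{theorem}[Frenkel--Kim]\label{thm:main}\
\begin{enumerate}
\item[(a)] $F$ and $H$ extend to mutually inverse unitaries that intertwine the actions of $\cB$ on $\cH\otimes\cH$ and $M\otimes\cH$.
\item[(b)] The operator \eqref{eq:assoc} equals $\bT\otimes1$, where $\bT=(U\otimes U)\,T\,(U\otimes U)^{-1}$.
\item[(c)] For $\phi\in\cW$, equation \eqref{eq:defA} has a unique solution $\bA\phi\in M$. For every $m\in\R$ one has $\bA^{(m)}=UA^{(m)}U^{-1}$.
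\item[(d)] For every $m\in\R$ the pair $(\bT,\bA^{(m)})$ satisfies the relations of $\widehat G_I$ with $z=\zeta^{1-m^2}$:
\begin{align}
(\bA^{(m)})^3&=1,\label{eq:r1}\\
\bT_{23}\bT_{12}&=\bT_{12}\bT_{13}\bT_{23},\label{eq:r2}\\
\big((\bA^{(m)})^{-1}\otimes\bA^{(m)}\big)\bT_{21}
&=\bT_{12}\big((\bA^{(m)})^{-1}\otimes\bA^{(m)}\big),\label{eq:r3}\\
\bT_{12}\bA^{(m)}_1\bT_{21}
&=\zeta^{1-m^2}\big(\bA^{(m)}\otimes\bA^{(m)}\big)P_{12}.\label{eq:r4}
\end{align}
So does the pair $(T,A^{(m)})$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
For $m\ne0$ the operator $\bA^{(m)}$ is an unbounded bijection of $\cW$, and \eqref{eq:r1} holds on $\cW$. In \eqref{eq:r3} and \eqref{eq:r4} we take closures of the tensor products, and the equalities include domains. Apply \eqref{eq:r3} to $\bA^{(m)}_1f$ and take the inner product with $(\bA_1^{(m)})^*g$, for $f,g\in\cW\otimes\cW$. This gives $\bA^{(m)}_2\bT_{21}\bA^{(m)}_1=\bA^{(m)}_1\bT_{12}\bA^{(m)}_2$, the form in \eqref{eq:rel}, as an identity of distribution kernels.
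\end{remark}

\section{Kashaev's operators and their relations}

\subsection{Conjugation action and kernel}

The definitions give
\begin{equation}\label{eq:lin}
A:\ x\mapsto p-x\mapsto-p\mapsto x;\qquad
T:\ x_1\mapsto x_1+x_2,\quad p_1+x_2\mapsto p_1+x_2,
\end{equation}
since $x_1$ and $p_1+x_2$ commute with $w$. Next, $T^{-1}=e^{-2\pi ip_1x_2}\Psi(w')$ with $w'=x_1-p_1+p_2$. The first factor commutes with $p_1$, and the pair $(p_1,w')$ is conjugate to $(p_1,x_1)$ by $e^{2\pi ip_1p_2-\pi ip_1^2}$. Hence Lemma \ref{lem:pyth} yields
\begin{equation}\label{eq:TN}
N_{p_1}\circ T_{12}^{-1}=N_{p_1}+N_{x_1+p_2}.
\end{equation}

Suppose that a bounded function $\theta$ satisfies $\theta(p)g(x)=\int\sigma(u)e^{\pi iu^2}g(x+u)\,du$. Since $e^{\pi i(x_2-x_1)^2}:p_2\mapsto w$, we get $\theta(w)f=\int\sigma(u)e^{2\pi iu(x_1-x_2)}f(x_1,x_2+u)\,du$, and so
\begin{equation}\label{eq:ker}
\big(e^{2\pi ip_1x_2}\theta(w)f\big)(x_1,x_2)=\int\sigma(u)e^{2\pi iux_1}f(x_1+x_2,x_2+u)\,du .
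\end{equation}
We need two cases. For $\theta(z)=e^{-\pi iz^2}$ and Schwartz functions, \eqref{eq:gauss} gives $\sigma=e^{-\pi i/4}$ on $\R$. For $\theta=\varphi$ and $g\in\cW$, Lemma \ref{lem:fourier} applied to $g(x+\cdot)$ gives $\sigma=\kappa S_L$ on $\R+ia$. Exchanging the two variables in this second case, we obtain for $\psi,g\in\cW$
\begin{equation}\label{eq:Omega}
T_{21}(\psi\otimes g)(\xi_1,\xi_2)=\kappa\,\Omega_\psi(\xi_1,\xi_2)\,g(\xi_1+\xi_2),
\qquad
\Omega_\psi(\xi_1,\xi_2):=\lambda\big(e^{2\pi i\xi_2x}e^{2\pi i\xi_1p}\psi\big).
\end{equation}

\subsection{The pentagon equation}

\begin{proposition}\label{prop:pent}
One has $T_{23}T_{12}=T_{12}T_{13}T_{23}$.
\end{proposition}

\begin{proof}
By \eqref{eq:TN} and \eqref{eq:lin},
\begin{align*}
N_{p_1}\circ T_{13}^{-1}T_{12}^{-1}&=(N_{p_1}+N_{x_1+p_3})\circ T_{12}^{-1}
=N_{p_1}+N_{x_1+p_2}+N_{x_1+x_2+p_3},\\
N_{p_1}\circ T_{12}^{-1}T_{23}^{-1}&=(N_{p_1}+N_{x_1+p_2})\circ T_{23}^{-1}
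=N_{p_1}+N_{x_1+p_2}+N_{x_1+x_2+p_3}.
\end{align*}
In the last step \eqref{eq:TN} is used in the variables $x_2,x_3$ and integrated against $e^{2\pi cx_1}dx_1$. So the unitary $R=T_{13}^{-1}T_{12}^{-1}T_{23}T_{12}$ preserves $N_{p_1}$, and therefore commutes with $e^{-2\pi isp_1}$ for all real $s$.

Conjugation by $e^{-2\pi isp_1}$ fixes $T_{23}$ and turns $T_{1j}$ into $e^{2\pi ip_1x_j}\varphi(x_1+p_j-x_j-s)$. As $s\to+\infty$, this unitary and its inverse converge strongly to $e^{\pm2\pi ip_1x_j}$, by (P4). Hence
\[
R=e^{-2\pi ip_1(x_2+x_3)}\,T_{23}\,e^{2\pi ip_1x_2}=T_{23},
\]
because $T_{23}:x_2\mapsto x_2+x_3$.
\end{proof}

\subsection{Relations involving $A^{(m)}$}

\begin{proposition}\label{prop:rel}
The pair $(T,A^{(m)})$ satisfies \eqref{eq:r1}, \eqref{eq:r3} and \eqref{eq:r4}.
\end{proposition}

\begin{proof}
First let $m=0$. By \eqref{eq:lin}, $A^3$ commutes with $x$ and $p$, so it is a scalar. By \eqref{eq:gauss}, $A$ fixes the Gaussian $e^{\pi i\tau x^2}$ with $\tau=e^{\pi i/3}$. Hence $A^3=1$.

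Conjugation by $A_1^{-1}A_2$ sends $p_2x_1$ to $p_1x_2$, and $x_2+p_1-x_1$ to $w$. So it sends $T_{21}$ to $T_{12}$, which is \eqref{eq:r3}.

Conjugation by $A_1e^{2\pi ip_2x_1}$ sends $x_2+p_1-x_1$ to $-w$. By (P3),
\[
T_{12}A_1T_{21}=e^{2\pi ip_1x_2}\varphi(w)\varphi(-w)A_1e^{2\pi ip_2x_1}
=e^{-2i\chi}\,e^{2\pi ip_1x_2}e^{-\pi iw^2}A_1e^{2\pi ip_2x_1}.
\]
By \eqref{eq:ker}, this operator maps a Schwartz function $g$ to
\[
e^{-2i\chi-\pi i/3}e^{\pi i(x_1+x_2)^2}\iint e^{2\pi iux_1+2\pi it(x_1+x_2)}g(t,x_2+u+t)\,dt\,du .
\]
With $v=x_2+u+t$ this becomes
\[
\zeta e^{-\pi i/6}e^{\pi i(x_1^2+x_2^2)}\iint e^{2\pi i(vx_1+tx_2)}g(t,v)\,dt\,dv=\zeta A_1A_2P_{12}\,g,
\]
which is \eqref{eq:r4}.

For general $m$ put $\mu=2\pi am$, so that $A^{(m)}=\zeta^{m^2}Ae^{-\mu p}=\zeta^{m^2}e^{\mu x}A$. By \eqref{eq:lin}, and \eqref{eq:weyl} with $s=-iam$,
\[
(A^{(m)})^3=\zeta^{3m^2}e^{\mu x}e^{\mu(p-x)}e^{-\mu p}A^3=\zeta^{3m^2}e^{\pi ia^2m^2}=1\quad\text{on }\cW .
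\]
Next, $(A^{(m)})^{-1}\otimes A^{(m)}=e^{\mu(p_1+x_2)}A_1^{-1}A_2$, and $T_{12}$ commutes with $p_1+x_2$. This gives \eqref{eq:r3}. Finally,
\[
T_{12}A_1^{(m)}T_{21}=\zeta^{m^2}e^{\mu(x_1+x_2)}T_{12}A_1T_{21}
=\zeta^{1+m^2}e^{\mu(x_1+x_2)}A_1A_2P_{12}
=\zeta^{1-m^2}(A^{(m)}\otimes A^{(m)})P_{12}.
\]
In the last two relations each side is one self-adjoint operator composed with unitaries, so the domains agree.
\end{proof}

\section{Equivalence of the two constructions}

\subsection{Intertwiners as matrix coefficients}

Let $\Pi$ be the plane $\xi_1+\xi_2+\xi_3=0$ in $\R^3$, with the cyclically invariant measure $d\xi_1\,d\xi_2$.

\begin{proposition}\label{prop:H}
For $\psi,f_1,f_2,f_3\in\cW$ one has
\begin{equation}\label{eq:omega}
\omega_{U\psi}(f_1,f_2,f_3)=e^{-\pi i/4}\int_\Pi\Omega_\psi(\xi_1,\xi_2)\,
\widehat f_1(\xi_1)\widehat f_2(\xi_2)\widehat f_3(\xi_3).
\end{equation}
Consequently
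\begin{equation}\label{eq:HT}
H=e^{2i\chi}\,(\cF\otimes\cF)^{-1}\,T_{21}\,(U^{-1}\otimes\cF).
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{eq:H} take $g=U\psi\otimes f_3$, and write $u=x_2-x$, $t=x-x_1$. By \eqref{eq:U}, the integral over $\alpha$ is $\widehat{U\psi}(t)=e^{-\pi i/4}e^{2\pi it^2}\cF\psi(t)$. Since $x_2-x_1=u+t$, we get
\[
H(U\psi\otimes f_3)=e^{-\pi i/4}\int_{\R+ia}S_L(u)\,h_u\,du,
\qquad h_u(x_1,x_2)=e^{-2\pi iut}\,\cF\psi(t)\,f_3(x),
\]
where $x=x_2-u$ and $t=x_2-x_1-u$. For real $u$, integrating in the variables $t$ and $x$ gives
\[
(\cF\otimes\cF)h_u(\xi_1,\xi_2)=e^{2\pi i\xi_2u}\,\psi(u+\xi_1)\,\cF f_3(\xi_1+\xi_2).
\]
By Parseval's formula,
\[
\langle h_u,f_1\otimes f_2\rangle
=\int_\Pi e^{2\pi i\xi_2u}\psi(u+\xi_1)\,\widehat f_1(\xi_1)\widehat f_2(\xi_2)\widehat f_3(\xi_3).
\]
Both sides are entire in $u$, so this also holds on $\R+ia$. Integrating against $S_L(u)$ gives \eqref{eq:omega}. Fubini's theorem applies because the integrands have Gaussian decay in all three variables.

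By \eqref{eq:omega}, \eqref{eq:Omega} and $e^{2i\chi}\kappa=e^{-\pi i/4}$, the two sides of \eqref{eq:HT}, applied to $U\psi\otimes f_3$, have the same pairing with $\cW\otimes\cW$. Their difference times $e^{-x_1^2-x_2^2}$ is then an integrable function with zero Fourier transform, so it vanishes.
\end{proof}

\subsection{The operators $F$ and $\bT$}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By \eqref{eq:HT}, $H$ extends to a unitary. The kernels in \eqref{eq:F} and \eqref{eq:H} are complex conjugates, including the prescriptions at the pole, because $\overline{S_L(u+i0)}=S_R(-u+i0)$ by (P3). Hence $F=H^*=H^{-1}$.

By \eqref{eq:lin} and \eqref{eq:TN}, $T_{21}:x_2\mapsto x_1+x_2$ and $N_{p_2}\circ T_{21}^{-1}=N_{p_2}+N_{x_2+p_1}$. Since $\cF^{-1}:x\mapsto-p,\ p\mapsto x$, formula \eqref{eq:HT} turns these into
\[
H:\ p_2\mapsto p_1+p_2,\qquad N_{x_2}\circ H^{-1}=N_{x_2}+N_{x_1-p_2}.
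\]
Thus $H(1\otimes X_c)H^{-1}=\Delta X_c$ and $H(1\otimes Y_c)H^{-1}=\Delta Y_c$ as self-adjoint operators. Products of generators are then intertwined as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $V=U\otimes U\otimes\cF^{-1}$. By \eqref{eq:HT},
\[
(H_{23}H_{13})^{-1}(H_{12}H_{23})=V\,(T_{32}T_{31})^{-1}(T_{21}T_{32})\,V^{-1}=V\,T_{21}V^{-1}.
\]
The last step is Proposition \ref{prop:pent} with the labels $1$ and $3$ exchanged. Now conjugate by $P_{12}$.
\end{proof}

\subsection{The operators $\bA^{(m)}$}

\begin{proof}[Proof of Theorem \ref{thm:main}(c) and (d)]
The solution of \eqref{eq:defA} is unique: $H$ is unitary, so $\omega_\phi$ determines $\phi$. To find it, let $\psi\in\cW$. Since $A^{(1)}\psi=\kappa e^{\pi ix^2}\cF[\psi(\cdot+ia)]$, Lemma \ref{lem:fourier} and \eqref{eq:lambda} give
\[
\lambda(A^{(1)}\psi)=\int_\R\varphi(z)\psi(z+ia)\,dz=\lambda(\psi).
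\]
For $(\xi_1,\xi_2,\xi_3)\in\Pi$, the formula $A^{(1)}=\zeta e^{2\pi ax}A$ together with \eqref{eq:lin} and \eqref{eq:weyl} gives
\begin{align*}
e^{2\pi i\xi_3x}e^{2\pi i\xi_2p}A^{(1)}
&=e^{2\pi a\xi_2}\,A^{(1)}e^{-2\pi i\xi_3p}e^{2\pi i\xi_2(x-p)}\\
&=e^{2\pi a\xi_2-\pi i(\xi_2^2+2\xi_2\xi_3)}\,A^{(1)}e^{2\pi i\xi_2x}e^{2\pi i\xi_1p}.
\end{align*}
Apply both sides to $\psi$ and evaluate $\lambda$. Rewriting the exponent by means of $\xi_1+\xi_2+\xi_3=0$, we obtain
\[
\Omega_{A^{(1)}\psi}(\xi_2,\xi_3)
=e^{-\pi i(\xi_1-ia)^2}\,e^{\pi i(\xi_3+ia)^2}\,\Omega_\psi(\xi_1,\xi_2).
\]
By \eqref{eq:C}, the factor on the right is exactly the one acquired by $\widehat f_1(\xi_1)\widehat f_3(\xi_3)$ when $f_1,f_3$ are replaced by $C_+f_1,C_-^{-1}f_3$. So \eqref{eq:omega} gives
\[
\omega_{UA^{(1)}\psi}(f_2,f_3,f_1)=\omega_{U\psi}(C_+f_1,f_2,C_-^{-1}f_3).
\]
This is \eqref{eq:defA} with $\bA=UA^{(1)}U^{-1}$. Since $U:p\mapsto-p$,
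\[
U^{-1}\bA^{(m)}U=\zeta^{m^2-1}A^{(1)}e^{-2\pi a(m-1)p}=A^{(m)}
\]
on the core $\cW$, and hence for the closures. This proves (c). Part (d) follows from (b), (c) and Propositions \ref{prop:pent} and \ref{prop:rel}.
\end{proof}

\end{document}
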